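\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lk}{\operatorname{lk}}

\title{The homology of Dehn fillings is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known to be decidable whether a given 3-manifold is a Dehn surgery on a
given link. We show that the problem becomes undecidable when only the
homology of the surgery is prescribed. This happens for a fixed free abelian
group and a variable link. It also happens for a variable group and one fixed
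link, whose surgeries can be made to list any recursively enumerable set of
odd numbers. Likewise, it is undecidable whether a 3-manifold has a Dehn
filling with torsion-free homology. The proof encodes Hilbert's tenth problem
in a linking matrix.

In the other direction, the problem is decidable for groups of rank at most
one. This follows from a local-global principle for surgeries.
\end{abstract}

\maketitle

\section{Introduction}

Which abelian groups arise as the first homology of a Dehn surgery on a given
link? Our two main results say that no algorithm can answer this question.

\begin{theorem}\label{th:group}
For every sufficiently large $k$, there is an $n$ such that it is undecidable
whether a given $n$-component link in $S^3$ has a Dehn surgery with first
homology $\Z^k$. It is also undecidable whether a compact, oriented
3-manifold bounded by tori has a Dehn filling with torsion-free homology.
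\end{theorem}

\begin{theorem}\label{th:link}
Let $S$ be a recursively enumerable set of odd positive integers. Then there
are a link $L \subseteq S^3$ and an integer $k$ such that, for every odd
$m > 0$, some Dehn surgery on $L$ has first homology $\Z^k \oplus \Z/m$ if and
only if $m \in S$. In particular, there is a link whose set of surgery
homology groups is not recursive.
\end{theorem}

Here a Dehn filling fills every boundary torus, and a Dehn surgery may have
any slopes in $\Q \cup \{\infty\}$. The statements about links also hold for
integer surgeries, and the links can be taken to be hyperbolic
(Corollary~\ref{c:variants}).

These results stand in contrast to a theorem of Schmalian \cite{Schmalian},
who gave an algorithm to decide whether one 3-manifold is a Dehn filling of
another. Thus the surgeries on the link in Theorem~\ref{th:link} form a
recursive set of manifolds, while their homology groups need not form a
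recursive set of groups. Similarly, we can decide whether a link has a surgery
homeomorphic to a connected sum of $k$ copies of $S^1 \times S^2$, but not
whether it has one with the same homology as that sum. When there is such a
surgery, its slopes have no computable bound in terms of a diagram of the
link.

Some lower bound on the rank is necessary in both theorems.

\begin{theorem}\label{th:small}
Given a link $L \subseteq S^3$ and a finitely generated abelian group $H$ of
rank at most one, it is decidable whether some Dehn surgery on $L$ has first
homology $H$.
\end{theorem}

The difficulty in proving Theorems~\ref{th:group} and \ref{th:link} is that
the input has very little control over the unknowns. The homology of a surgery
is presented by the linking matrix with the slopes placed on its diagonal.
Each slope appears only once, no slope can be fixed in advance, and every
slope ranges over all of $\Q \cup \{\infty\}$. We gain control from the
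absence of torsion. If all linking numbers are even, then the absence of
2-torsion forces a large Schur complement to vanish exactly. This is a system
of equations, in which pairs of linked components supply the quadratic terms.
Extra components absorb the equations that we do not want. The same extra
components create torsion whenever an unknown has a denominator, and so they
confine the unknowns to the integers.

\subsection{Earlier work and discussion}

Jaco and Sedgwick \cite{JS} studied decision problems in the space of Dehn
fillings of a manifold with one boundary torus, and solved a number of them
with normal surface theory. With several boundary tori, the existence of an
$S^3$ filling is decidable by the work of Matou\v{s}ek, Sedgwick, Tancer, and
Wagner \cite{MSTW}. De Mesmay and Tancer \cite{dMT} recently reduced the
running time to doubly exponential. Haraway \cite{Haraway} gave bounds for the
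problem of deciding whether one hyperbolic manifold is a filling of another.
Schmalian \cite{Schmalian} solved the general case using effective hyperbolic
Dehn filling, the homeomorphism algorithm \cite{Kuperberg}, and a decidable
class of quadratic Diophantine equations.

The closest negative result that we know is the theorem of de Mesmay, Rieck,
Sedgwick, and Tancer \cite{dMRST} that it is $\mathsf{NP}$-hard to decide
whether there is an $S^3$ filling. They too assemble a surgery link from
gadgets, although their gadgets are topological and ours involve only linking
numbers. We do not know whether the homological problem has been posed
explicitly in print.

In algebraic terms, ours is a matrix completion problem. Shitov \cite{Shitov}
showed that low-rank matrix completion over $\Z$ is undecidable when the input
may choose the positions of the unknown entries. Tun\c{c}el, Vavasis, and Zhou
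\cite{TVZ} proved $\mathsf{NP}$-hardness for real symmetric problems in which
the diagonal is unknown. Hilbert's tenth problem has also been used before in
topology, for instance for the extension problem for continuous maps
\cite{CKMVW}. The proof of Theorem~\ref{th:small} uses an elementary form of
Ekedahl's sieve \cite{Ekedahl}. Its finite case is related to the problem of
representing integers by multilinear polynomials \cite{BF}.

\section{Computability}

A set is \emph{recursive} if some algorithm decides membership in it, and
\emph{recursively enumerable} if some algorithm lists its elements. There are
recursively enumerable sets of integers that are not recursive. We need one
deep fact about these notions.

\begin{theorem}[Davis-Putnam-Robinson-Matiyasevich \cite{Matiyasevich}]
\label{th:dprm}
For every recursively enumerable set $S \subseteq \Z$, there is an integer
polynomial $F$ such that $m \in S$ if and only if $F(m,y_1,\dots,y_e) = 0$ has
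an integer solution.
\end{theorem}

A \emph{diagonal system} is a system of equations
\begin{equation}\label{e:system}
\sum_{i=1}^r (\lambda_{ji} z_i + \mu_{ji} z_i^2) = c_j,
\qquad 1 \le j \le s,
\end{equation}
with integer coefficients. By a \emph{solution} we always mean a solution
$z \in \Z^r$. The following reformulation is standard.

\begin{corollary}\label{c:diagonal}
Every recursively enumerable set $S \subseteq \Z$ is the set of values of
$z_1$ on the solutions of some diagonal system.
\end{corollary}

\begin{proof}
Evaluate the polynomial $F$ of Theorem~\ref{th:dprm} one arithmetic operation
at a time, with a new unknown for each intermediate value. Constants and sums
give linear equations, as does the requirement that the final value is $0$.
For a product $w = uv$, use one more unknown $y$ and the two equations
$y = u+v$ and $2w = y^2-u^2-v^2$.
\end{proof}

\section{Linking matrices}

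Let $L \subseteq S^3$ be an oriented link with $n$ components. Its
\emph{linking matrix} $A$ has entries $A_{cc'} = \lk(c,c')$ off of the
diagonal and $0$ on the diagonal. Given any symmetric integer matrix with zero
diagonal, we can write down a pure braid whose closure has that linking
matrix.

A surgery assigns a slope $\rho_c = p_c/q_c$ to each component $c$, where
$p_c$ and $q_c$ are coprime integers and $\infty = 1/0$. We write $L(\rho)$
for the resulting manifold, and $P$ and $Q$ for the diagonal matrices with
entries $p_c$ and $q_c$. The group $H_1(L(\rho))$ is generated by the
meridians, and its relations are the rows of
\begin{equation}\label{e:present}
P + QA;
\end{equation}
see \cite[Sec.~5.3]{GS}. The cokernel of a matrix will mean the quotient by
its rows. If $\ell$ is a prime, then $\Z_{(\ell)} \subseteq \Q$ is the ring of
fractions with denominator prime to $\ell$, while $\Z_\ell$ is the ring of
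$\ell$-adic integers. Subscripts on a matrix denote its blocks.

\begin{lemma}\label{l:eliminate}
Let $\Lambda$ be a subring of $\Q$, and partition the components of $L$ into
sets $X$ and $Y$. Suppose that $B = P_X + Q_X A_{XX}$ and $Q_Y$ are both
invertible over $\Lambda$. Then $H_1(L(\rho)) \otimes \Lambda$ is the cokernel
of the symmetric matrix
\begin{equation}\label{e:schur}
E = Q_Y^{-1}P_Y + A_{YY} - A_{YX}\,(B^{-1}Q_X)\,A_{XY}.
\end{equation}
\end{lemma}

\begin{proof}
Eliminating the invertible block $B$ from \eqref{e:present} leaves the Schur
complement $Q_Y E$. The matrix $BQ_X$ is symmetric, and therefore so is
$B^{-1}Q_X$.
\end{proof}

We call $B^{-1}Q_X$ the \emph{response} of $X$. If $X$ is a union of sets with
no linking between them, then its response is the direct sum of their
responses. The response of a single component $c$ is
\[ t_c = q_c/p_c = 1/\rho_c. \]
The only other case that we need is the following one.

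\begin{lemma}\label{l:pair}
Suppose that two components have linking number $2$ and slopes $p/q$ and
$p'/q'$, with $p$ and $p'$ odd. Then their response has the form
\[ \begin{pmatrix} a & -2\delta \\ -2\delta & d \end{pmatrix},
\qquad a,d,\delta \in \Z_{(2)}, \qquad ad = \delta(1+4\delta). \]
The response determines both slopes.
\end{lemma}

\begin{proof}
The determinant of $B$ is the odd number $D = pp'-4qq'$, and
\begin{equation}\label{e:pair}
a = \frac{p'q}{D}, \qquad d = \frac{pq'}{D}, \qquad
\delta = \frac{qq'}{D}, \qquad 1+4\delta = \frac{pp'}{D}.
\end{equation}
The identity follows, and so do the formulas $q/p = a/(1+4\delta)$ and
$q'/p' = d/(1+4\delta)$.
\end{proof}

\section{Surgery homology is not recursive}

We will deduce Theorems~\ref{th:group} and \ref{th:link} from an exact
correspondence between solutions and surgeries.

\subsection{Statement of the encoding}

\begin{theorem}\label{th:encode}
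For all $r,s \ge 1$ there are integers $n_0$ and $k_0$ with the following
property. Suppose that $z_1$ is odd and positive in every solution of the
diagonal system \eqref{e:system}, and let $k \ge k_0$. Then we can compute a
link $L$ with $n_0+k$ components, $k$ of which are called \emph{strands},
that has a surgery $\rho(z)$ for each solution $z$, such that:
\begin{enumerate}
\item In the surgery $\rho(z)$ every strand has slope $0$, and
\[ H_1(L(\rho(z))) \cong \Z^k \oplus \Z/z_1. \]
\item If $H_1(L(\rho))$ has rank at least $k$, and its torsion subgroup is
cyclic of odd order, then $\rho = \rho(z)$ for a unique solution $z$.
\end{enumerate}
\end{theorem}

We count the trivial group as cyclic of odd order. We build $L$ in four
stages.

\subsubsection{Cells}

The link has pairs of components $x_i,y_i$ for $0 \le i \le r$, which we call
\emph{cells}. We also use $x_i$ and $y_i$ to denote the standard basis vectors
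of $\Z^{2r+2}$. We write
\[ G = G_0 \oplus G_1 \oplus \dots \oplus G_r \]
for the response of all of the cells. For a solution $z$ with $z_1 = m$, the
intended response $G(z)$ is given by
\begin{equation}\label{e:intended}
G_0 = \begin{pmatrix} 3m & 2 \\ 2 & 1/m \end{pmatrix}, \qquad
G_i = \begin{pmatrix} 1 & -2z_i \\ -2z_i & z_i+4z_i^2 \end{pmatrix}
\quad (i \ge 1).
\end{equation}

\subsubsection{Tests}

A \emph{test} is a triple $(v,w,c)$ with $v,w \in \Z^{2r+2}$ and $c \in \Z$.
The matrix $G$ \emph{passes} the test if $v^T G w = c$. We use the following
$r+s+2$ tests:
\begin{align}
&(x_i,\ x_i,\ 1), && 1 \le i \le r, \tag{T1}\\
&(x_0,\ y_0,\ 2), \tag{T2}\\
&(x_0+x_1,\ 2x_0+3y_1,\ 0), \tag{T3}\\
&\Bigl(\sum_{i=1}^r y_i,\ \
\sum_{i=1}^r \bigl((\mu_{ji}-4\lambda_{ji})x_i + 2\mu_{ji}y_i\bigr),\ \
8c_j\Bigr), && 1 \le j \le s. \tag{T4}
\end{align}
If $G_1,\dots,G_r$ have the form \eqref{e:intended}, then the $j$th test in
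(T4) is the $j$th equation of \eqref{e:system} multiplied by $8$, because
\[ (\mu-4\lambda)(-2z) + 2\mu(z+4z^2) = 8(\lambda z + \mu z^2). \]
The other tests are immediate from \eqref{e:intended}, so $G(z)$ passes every
test when $z$ is a solution.

\subsubsection{Ports and bridges}

A \emph{port} $u$ is a label equipped with a vector $v(u) \in \Z^{2r+2}$.
Distinct ports may have the same vector. The ports are as follows:
\begin{enumerate}
\item Each test $(v,w,c)$ has its own two ports, with vectors $v$ and $w$. We
call them a \emph{test pair} with constant $c$.
\item There are two more ports with vector $y_0$. These two ports and the
second port of (T2) are the three \emph{special} ports. The basis vector $y_0$
does not occur in the vector of any other port.
\item For each $1 \le i \le r$, there are $N$ more ports with vector $y_i$,
called the \emph{probes} of cell $i$.
\end{enumerate}
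The number of ports is $K = 2(r+s+2)+2+rN$. We choose $N$ large enough that
\begin{equation}\label{e:N}
\binom N2 - N > K+1.
\end{equation}

A \emph{bridge} is a set $\beta$ of one or two ports which is not a test pair.
The link has one component for each bridge. A bridge is \emph{special} if all
of its ports are special, so that there are six special bridges. Otherwise it
is \emph{ordinary}. We let $X$ be the set of all cell components and all
bridges, and we let
\[ n_0 = |X|, \qquad k_0 = K(n_0+1). \]

\subsubsection{Strands and linking numbers}

We distribute the $k$ strands among the ports so that each port has more than
$n_0$ strands, and we let $Y$ be the set of strands. The linking numbers of
$L$ are:
\begin{enumerate}
\item $\lk(x_i,y_i) = 2$ in each cell.
\item The linking number of a strand of $u$ with a cell component is twice the
corresponding coordinate of $v(u)$.
\item The linking number of a strand of $u$ with a bridge that contains $u$ is
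$2$.
\item If $\{u,u'\}$ is a test pair with constant $c$, then each strand of $u$
has linking number $4c$ with each strand of $u'$.
\item All other linking numbers vanish.
\end{enumerate}
Every linking number is even. Moreover:
\begin{equation}\label{e:guard}
\text{each member of $X$ has linking number $2$ with all strands of some
port.}
\end{equation}
For $x_i$ and $y_i$ with $i \ge 1$, use a port of (T1) and a probe,
respectively. For $x_0$ and $y_0$, use the two ports of (T2). For a bridge,
use one of its own ports.

\subsection{Proof of Theorem~\ref{th:encode}}

Both directions of the proof rest on the same calculation.

\begin{lemma}\label{l:vanish}
Suppose that the slope of every member of $X$ has odd numerator, and that the
slope of every strand is finite. Then the matrix $E$ in \eqref{e:schur}
vanishes if and only if all of the following hold:
\begin{enumerate}
\item The response $G$ passes every test.
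\item Every two-element bridge satisfies $t_{\{u,u'\}} = -v(u)^T G v(u')$.
\item Every port satisfies $\sum_{\beta \ni u} t_\beta = -v(u)^T G v(u)$.
\item Every strand has slope $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B$ is the identity mod $2$, so $E$ is defined. The response of $X$
is the direct sum of $G$ and the numbers $t_\beta$. Thus if $\sigma$ and
$\sigma'$ are distinct strands of the ports $u$ and $u'$, then
\[ E_{\sigma\sigma'} = \lk(\sigma,\sigma') - 4\,v(u)^T G v(u')
   - 4 \sum_{\beta \supseteq \{u,u'\}} t_\beta. \]
The vanishing of this entry is condition 1 when $\{u,u'\}$ is a test pair,
condition 2 when it is any other pair, and condition 3 when $u = u'$. The last
case occurs because every port has at least two strands. Given condition 3,
the diagonal entry $E_{\sigma\sigma}$ equals $\rho_\sigma$.
\end{proof}

For any $G$, conditions 2 and 3 have exactly one solution for the numbers
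$t_\beta$.

Now let $z$ be a solution, with $z_1 = m$. We define $\rho(z)$ on the cells by
\begin{equation}\label{e:slopes}
\rho_{x_0} = \frac{-1}{m}, \qquad \rho_{y_0} = \frac{-3m}{1}, \qquad
\rho_{x_i} = \frac{1+4z_i}{1}, \qquad \rho_{y_i} = \frac{1}{z_i}
\quad (i \ge 1).
\end{equation}
In the notation of \eqref{e:pair}, cell $0$ has $D = -m$ and every other cell
has $D = 1$. Those formulas then show that the response is $G(z)$. We give the
bridges and the strands the slopes dictated by conditions 2 through 4 of
Lemma~\ref{l:vanish}.

The only entry of $G(z)$ that can fail to be an integer is the entry $1/m$ in
position $(y_0,y_0)$. It follows that $t_\beta \in \Z$ for every ordinary
bridge. If $u$ and $u'$ are distinct special ports, then
\begin{equation}\label{e:special}
t_{\{u,u'\}} = -\frac1m, \qquad
t_{\{u\}} = -\frac1m + \frac2m + e_u = \frac{1+e_u m}{m}
\end{equation}
for some integer $e_u$.

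\begin{lemma}\label{l:forward}
$H_1(L(\rho(z))) \cong \Z^k \oplus \Z/m$.
\end{lemma}

\begin{proof}
Call this group $H$. The matrix $B$ of the set $X$ is block diagonal, and each
block has determinant $\pm 1$ or $\pm m$. So Lemma~\ref{l:eliminate} applies
over $\Z[1/m]$, and $E = 0$ by Lemma~\ref{l:vanish}. Hence $H$ has rank $k$
and has no torsion prime to $m$.

Let $\ell$ be a prime that divides $m$, and let $\Lambda = \Z_{(\ell)}$. Since
$m$ is odd, $2$ is a unit in $\Lambda$. Let $X'$ be the result of removing
$y_0$ and the six special bridges from $X$. The blocks of its matrix $B$ come
from $x_0$, the cells with $i \ge 1$, and the ordinary bridges, and all of
them have determinant $\pm 1$. By \eqref{e:slopes} and \eqref{e:special}, the
slopes outside of $X'$ have denominators prime to $\ell$. So we can apply
Lemma~\ref{l:eliminate} to $X'$. It presents $H \otimes \Lambda$ by a matrix
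of size $7+k$,
\[ E' = \begin{pmatrix} \Delta & U \\ U^T & C \end{pmatrix}, \]
whose first seven rows belong to $y_0$ and the special bridges.

The special bridges link no member of $X'$. The component $y_0$ links only one
member, namely $x_0$, whose response is $-m$. Therefore $\Delta$ is diagonal.
Its entries are $-3m+4m = m$, then $-m$ three times, and then $m/(1+e_u m)$
for the three special ports $u$. Each entry is $m$ times a unit of $\Lambda$.

For the same reason, $U$ is congruent mod $m$ to the corresponding block of
the linking matrix. In that block, the column of a strand depends only on its
port, and it vanishes unless the port is special. The three distinct non-zero
columns form twice the identity matrix in the rows of the one-element special
bridges. Hence the columns of $U$ span a free direct summand of rank $3$ in
$(\Lambda/m)^7$.

Let $J = (\Delta\ \ U)$. The quotient of $\Lambda^7$ by the columns of $J$ is
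$(\Lambda/m)^4$, so the $7 \times 7$ minors of $J$ generate the ideal $(m^4)$.
Since $H$ has rank $k$, the matrix $E'$ has rank $7$, and so
\[ E' = J^T \Delta^{-1} J. \]
Thus the $7 \times 7$ minors of $E'$ are exactly the products of two
$7 \times 7$ minors of $J$, divided by $\det \Delta$. They generate the ideal
$(m^8/m^7) = (m)$.

On the other hand, $\Delta$ vanishes mod $\ell$ and $U$ has rank $3$ mod
$\ell$, so $E'$ has rank at least $6$ mod $\ell$. Its non-zero elementary
divisors are therefore six units and $m$. We conclude that
$H \otimes \Lambda \cong \Lambda^k \oplus \Lambda/m$, as required.
\end{proof}

We turn to the converse, beginning with the prime $2$.

\begin{lemma}\label{l:two}
Suppose that $H = H_1(L(\rho))$ has rank at least $k$ and no $2$-torsion. Then
$H$ has rank exactly $k$, and the hypotheses and the four conditions of
Lemma~\ref{l:vanish} all hold.
\end{lemma}

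\begin{proof}
Let $Z$ be the set of components whose slopes have even numerator, and let $W$
be its complement. Since $A$ is even, the matrix \eqref{e:present} is
congruent to $P$ mod $2$. So $H/2H$ has dimension $|Z|$. As $H$ has no
$2$-torsion, $H \otimes \Z_{(2)}$ is free of rank $|Z|$, and $|Z| \ge k$.

The denominators of the slopes in $Z$ are odd, and the matrix $B$ of $W$ is
the identity mod $2$. So Lemma~\ref{l:eliminate} applies over $\Z_{(2)}$ to
eliminate $W$. The resulting matrix has size $|Z|$ and presents a free module
of rank $|Z|$. It is therefore zero. In \eqref{e:schur}, the response has
entries in $\Z_{(2)}$ and the two matrices on either side of it are even.
Hence the linking number of any two members of $Z$ is divisible by $4$.

If $Z$ contained a member of $X$, then by \eqref{e:guard} it would omit all of
the strands of some port. That port has more than $n_0 = |X|$ strands, so we
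would have $|Z| < k$. Hence $Z \subseteq Y$, and then $Z = Y$ by cardinality.
The matrix that we have shown to vanish is thus the one in
Lemma~\ref{l:vanish}.
\end{proof}

The odd primes now supply integrality.

\begin{lemma}\label{l:odd}
In the situation of Lemma~\ref{l:two}, suppose also that the torsion subgroup
of $H$ is cyclic. Then $\rho = \rho(z)$ for a unique solution $z$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:pair} applies to every cell. For $i \ge 1$, test (T1) says that
$a = 1$. So $G_i$ has the form \eqref{e:intended} for some
$z_i \in \Z_{(2)}$.

Suppose that an odd prime $\ell$ divides the denominator of $z_i$. Then it
also divides the denominator of $z_i+4z_i^2$. There are $\binom N2$ bridges
that consist of two probes of cell $i$, and each of them has
\[ q_\beta/p_\beta = t_\beta = -(z_i+4z_i^2). \]
Hence $\ell$ divides $p_\beta$. For a port $u$, let $\mathbf{1}_u$ be the
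indicator vector of its strands. The row of \eqref{e:present} that belongs to
such a bridge $\beta = \{u,u'\}$ is congruent mod $\ell$ to
$2q_\beta(\mathbf{1}_u+\mathbf{1}_{u'})$. So these $\binom N2$ rows span a
space of dimension at most $N$ over $\Z/\ell$.

Meanwhile every strand has slope $0/1$, so two strands of the same port have
equal rows. The $k$ rows of the strands thus span a space of dimension at most
$K$. Adding the two deficiencies and using \eqref{e:N}, we obtain
\[ \dim H/\ell H \ \ge\ \binom N2 - N + k - K \ >\ k+1. \]
This is impossible when $H$ has rank $k$ and cyclic torsion. Hence
$z \in \Z^r$.

By (T4), $z$ is a solution, and so $m = z_1$ is odd and positive. In cell $0$,
test (T2) gives $\delta = -1$, so that $ad = 3$. Test (T3) gives
$2a-6m = 0$. Hence $a = 3m$ and $d = 1/m$, and $G = G(z)$. The matrix $G$
determines the slopes of the cells by Lemma~\ref{l:pair}, and all other slopes
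by Lemma~\ref{l:vanish}. Thus $\rho = \rho(z)$. Finally, $z$ can be read off
from \eqref{e:slopes}.
\end{proof}

Lemmas~\ref{l:forward}, \ref{l:two}, and \ref{l:odd} together prove
Theorem~\ref{th:encode}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:link}]
Corollary~\ref{c:diagonal} gives a diagonal system whose set of values of
$z_1$ is $S$. Let $L$ be the link of Theorem~\ref{th:encode}. Part 1 of that
theorem realizes $\Z^k \oplus \Z/m$ for each $m \in S$. Conversely, if $m$ is
odd and this group is realized, then by part 2 it is realized by some
$\rho(z)$. By part 1 again, $m = z_1 \in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}]
Choose a recursively enumerable set $S \subseteq \Z$ which is not recursive.
Using Corollary~\ref{c:diagonal}, choose a diagonal system in the unknowns
$z_2,\dots,z_r$ whose set of values of $z_2$ is $S$. Given an integer $c$,
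append the equations $z_1 = 1$ and $z_2 = c$. The new system has a solution if
and only if $c \in S$, and its numbers of equations and unknowns do not depend
on $c$. Fix $k \ge k_0$, and let $L_c$ be the link given by
Theorem~\ref{th:encode}. It has $n_0+k$ components, and it has a surgery with
first homology $\Z^k$ if and only if $c \in S$. This proves the first
assertion.

For the second, let $M_c$ be the exterior of $L_c$ with every strand filled
along slope $0$. A Dehn filling of $M_c$ is a surgery on $L_c$ in which at
least $k$ rows of \eqref{e:present} vanish mod $2$. If its first homology is
torsion-free, then it has rank at least $k$, and part 2 of
Theorem~\ref{th:encode} gives $c \in S$. Conversely, if $c \in S$, then part 1
gives a filling with first homology $\Z^k$. The other homology groups of a
closed, oriented 3-manifold are always torsion-free.
\end{proof}

\begin{corollary}\label{c:variants}
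The statements about links in Theorems~\ref{th:group} and \ref{th:link} remain
true if only integer surgeries are allowed. In both the rational and the
integer versions, the links may be required to be hyperbolic.
\end{corollary}

\begin{proof}
Form $L'$ from $L$ by adding a meridian to each component, and then a meridian
to each of these meridians. By two slam-dunk moves \cite[Sec.~5.3]{GS},
integer slopes $(a_1,a_2,a_3)$ on one such chain have the same effect as the
slope
\[ a_1 - \frac{1}{a_2 - 1/a_3} \]
on the original component. So every integer surgery on $L'$ is a surgery on
$L$. In the other direction, every slope of $\rho(z)$ has one of the forms
$j$, $1/j$, or $m/(1+jm)$ with $j \in \Z$. These are given by the triples
$(j,0,0)$, $(0,1-j,1)$, and $(0,-j,m)$, respectively. Thus $L'$ serves for
integer surgeries.

Myers \cite{Myers} proved that every link in $S^3$ is concordant to a
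hyperbolic link, which then has the same linking matrix. Hyperbolicity of a
3-manifold bounded by tori is a recursively enumerable property
\cite[Lem.~5.7]{Kuperberg}; see also Manning \cite{Manning}. So we can find a
hyperbolic link with a given linking matrix by testing all diagrams with that
matrix in parallel. The homology of a surgery depends only on the linking
matrix and the slopes.
\end{proof}

\section{Rank at most one is recursive}

In this section we prove Theorem~\ref{th:small}. The \emph{linking graph} of
$L$ has a vertex for each component and an edge for each non-zero linking
number. An \emph{$\ell$-adic surgery} is a choice of $n$ primitive vectors
$(p_i,q_i) \in \Z_\ell^2$. It \emph{realizes} a group $H$ if the cokernel of
$P+QA$ over $\Z_\ell$ is isomorphic to $H \otimes \Z_\ell$.

\subsection{Statement of the local-global principle}

\begin{theorem}\label{th:local}
Suppose that $L$ has $n \ge 2$ components and a connected linking graph. Let
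$H$ be a finitely generated abelian group of rank at most one, and let
$\Sigma$ be the set of primes at which $H$ has torsion. Then $H$ is the first
homology of a surgery on $L$ if and only if it is realized by an $\ell$-adic
surgery for every $\ell \in \Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:small}]
The matrix $P+QA$ is a direct sum over the connected components of the linking
graph. Up to isomorphism, there are finitely many ways to express $H$ as a
direct sum with the same number of terms, and we can list them. So we may
assume that the graph is connected. If $n = 1$, then the groups that occur are
exactly the cyclic groups. If $n \ge 2$, then we use Theorem~\ref{th:local}.

The existence of an $\ell$-adic surgery that realizes $H$ is a first-order
sentence about the valued field $\Q_\ell$, since the cokernel of a matrix is
determined by the valuations of its minors. Ax and Kochen \cite{AK} gave an
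explicit, complete set of axioms for this field, uniformly in $\ell$. So the
sentence can be decided.
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}

We first record the form of the sieve \cite{Ekedahl} that we need.

\begin{lemma}\label{l:sieve}
Let $\Omega$ be defined by integer polynomial equations in $d$ variables.
Suppose that its set of complex points has codimension at least two, and that
for every prime $\ell$, some point of $(\Z/\ell)^d$ is not in $\Omega$. Let
$\Sigma$ be a finite set of primes. Then the points $y \in \Z^d$ that avoid
$\Omega$ mod $\ell$ for all $\ell \notin \Sigma$ are dense in
$\prod_{\ell \in \Sigma} \Z_\ell^d$.
\end{lemma}

\begin{proof}
Fix a congruence class whose modulus $M$ is a product of powers of primes in
$\Sigma$. A congruence class is Zariski dense, so it contains a point
$y_0 \notin \Omega$. Then $y_0$ lies in $\Omega$ mod $\ell$ for only a finite
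set $\Sigma_0$ of primes outside of $\Sigma$.

The vectors $v$ such that the complex line $y_0+tv$ meets $\Omega$ lie in a
proper algebraic subset. Choose an integer vector $v$ outside of this subset,
with $v \equiv 0 \bmod M$, and such that $y_0+v$ avoids $\Omega$ mod $\ell$
for each $\ell \in \Sigma_0$. The equations of $\Omega$, restricted to the
line, have no common root. So they generate an ideal of $\Z[t]$ that contains
a non-zero integer $R$. Choose $t \equiv 1 \bmod \ell$ for
$\ell \in \Sigma_0$, and $t \equiv 0 \bmod \ell$ for every other prime factor
of $R$. Then $y = y_0+tv$ is the desired point.
\end{proof}

For the rest of the section, $L$ is as in Theorem~\ref{th:local}. The
polynomial $f = \det(P+QA)$ is homogeneous of degree one in each pair
$(p_i,q_i)$. We let $y$ denote the first $n-1$ pairs, and write
\[ f = p_n\,g(y) + q_n\,h(y). \]

\begin{lemma}\label{l:coprime}
The set
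\[ \Omega = \{g = h = 0\} \cup \bigcup_{i<n} \{p_i = q_i = 0\} \]
satisfies the hypotheses of Lemma~\ref{l:sieve}.
\end{lemma}

\begin{proof}
We recall why $f$ is irreducible over $\mathbb{C}$. If $f = f_1f_2$, then both
factors are homogeneous in each pair, so each pair occurs in exactly one
factor. When every $p_i = 1$, we have
\[ f = 1 - \sum_{i<j} A_{ij}^2\,q_iq_j + \text{(terms of higher degree)}. \]
Neither factor can then have a linear term. So $A_{ij} = 0$ whenever the pairs
$i$ and $j$ occur in different factors. Since the linking graph is connected,
one factor is constant.

It follows that $g$ and $h$ have no common factor, and $\Omega$ has
codimension at least two. At the point where every pair is $(1,0)$, we have
$g = 1$. This point avoids $\Omega$ modulo every prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Necessity is clear. For sufficiency, fix an $\ell$-adic surgery that realizes
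$H$ for each $\ell \in \Sigma$, and let $y_\ell$ consist of its first $n-1$
pairs. We will use two facts. First, multiplying a pair by a unit does not
change the cokernel. Second, among $\ell$-adic matrices of a fixed rank, the
isomorphism type of the cokernel is locally constant.

Case 1: $H$ is finite. By Lemmas~\ref{l:sieve} and \ref{l:coprime}, we can
choose an integer point $y$ which is close to $y_\ell$ for each
$\ell \in \Sigma$, and which avoids $\Omega$ modulo every other prime. Each
pair in $y$ is then primitive, and all prime factors of
$\gamma = \gcd(g(y),h(y))$ lie in $\Sigma$.

If we replace $y_\ell$ by $y$, then the $\ell$-adic surgery still realizes
$H$. In particular, its value of $f$ is a unit times $|H|$. After rescaling,
its last pair is a solution of
\begin{equation}\label{e:line}
p_n\,g(y) + q_n\,h(y) = |H|.
\end{equation}
Hence $\gamma$ divides $|H|$, and \eqref{e:line} has an integer solution. All
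solutions, over $\Z$ or over $\Z_\ell$, are obtained from this one by adding a
multiple of $(h(y),-g(y))/\gamma$. By the Chinese remainder theorem, there is
an integer solution which is close to the given $\ell$-adic solution for each
$\ell \in \Sigma$. It is primitive, because a common prime factor would divide
$|H|$ and thus lie in $\Sigma$. The resulting surgery has first homology of
order $|H|$, with the correct $\ell$-primary part for every $\ell \in \Sigma$.

Case 2: $H$ has rank one. Each of the $\ell$-adic surgeries is now a zero of
$f$ at which $P+QA$ has rank $n-1$. Every nearby zero of $f$ also realizes
$H$. We claim that there is a nearby zero at which $(g,h) \ne (0,0)$.

To see this, extend each pair to a basis of $\Z_\ell^2$, and add $s_i$ times
the new basis vector to the $i$th pair. This is an affine chart on the product
of $n$ projective lines. In this chart, $f$ is a non-zero polynomial $\phi(s)$
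of degree at most one in each variable, and $\phi(0) = 0$. Choose a monomial
$\prod_{i \in I} s_i$ of $\phi$ such that $I$ is minimal, and choose
$j \in I$. Give $s_i$ a small non-zero value for $i \in I \setminus \{j\}$,
and set all other variables to $0$. At this point $\phi = 0$ and
$\partial \phi/\partial s_j \ne 0$. Near it, the zero set of $\phi$ is a graph
over an open subset of $\Q_\ell^{n-1}$. Such a graph cannot lie in the locus
$g = h = 0$, which has codimension at least two. This proves the claim.

We may therefore assume that $(g(y_\ell),h(y_\ell)) \ne (0,0)$. Choose $y$ and
define $\gamma$ as in case 1, and let
\[ (p_n,q_n) = (h(y),-g(y))/\gamma. \]
This is a surgery with $f = 0$. For $\ell \in \Sigma$, it is close to the
given $\ell$-adic surgery after its last pair is multiplied by a unit, so it
realizes $H$. For $\ell \notin \Sigma$, the numbers $g(y)$ and $h(y)$ do not
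both vanish mod $\ell$. So some choice of the last row would make $P+QA$
invertible mod $\ell$, and the first $n-1$ rows are independent mod $\ell$.
Hence the first homology has rank one and has no torsion outside of $\Sigma$.
It is isomorphic to $H$.
\end{proof}

\section{Open problems}

We have made no attempt to minimize $k_0$, and there is a wide gap between
Theorems~\ref{th:group} and \ref{th:small}.

\begin{question}
What is the least $k$ for which it is undecidable whether a link has a surgery
with first homology $\Z^k$? In particular, is the problem decidable for groups
of rank two?
\end{question}

Lemma~\ref{l:two} relies on the absence of $2$-torsion, so our argument says
nothing about rational homology.

\begin{question}
Is the maximum of the first Betti numbers of the surgeries on a link
computable?
\end{question}

Whether this maximum is at least $k$ is an instance of Hilbert's tenth problem
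over $\Q$, for which a negative solution was recently announced \cite{OpenAI}.
We do not know a reduction in the other direction. The link of
Theorem~\ref{th:encode} does not provide one, because giving slope $0$ to many
of its bridges creates homology whether or not the system has a solution.

Finally, the proof of Theorem~\ref{th:local} needs the freedom to choose
denominators. With integer slopes, even the trivial group leads to the
equation $\det(P+A) = \pm 1$, to which that proof does not apply.

\begin{question}
Is it decidable whether a link has an integer surgery which is a homology
sphere?
\end{question}

\end{document}
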